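\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eqlaw}{\overset{(d)}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Random walk in uniform random environment and Wishart matrices}
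\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barraquand and Corwin proved that the logarithms of the quenched large deviation probabilities of a random walk in space-time i.i.d.\ uniform environment have Tracy--Widom fluctuations. We give a short proof of this theorem. The walk describes the intensity of a wave crossing a network of random $2\times2$ unitary matrices, and we show that the transmission eigenvalues of this network are distributed exactly as the eigenvalues of $e^{-W}$, where $W$ is a complex Wishart matrix. Hence, up to a logarithmic error, minus the logarithm of a tail probability of the walk is distributed as the smallest eigenvalue of $W$. The proof needs no moment formula. It applies to every velocity in $(0,1)$, whereas the original theorem requires a velocity larger than $4/5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
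\tableofcontents

We consider a nearest neighbour random walk on $\Z$ whose jump probabilities are independent over space and time, and uniform on $(0,1)$. This is the case $\alpha=\beta=1$ of the Beta RWRE of Barraquand and Corwin \cite{BC17}. Their main theorem says that the logarithm of the quenched probability of being above $xt$ at time $t$ has GUE Tracy--Widom fluctuations of order $t^{1/3}$, when $4/5<x<1$. Their proof starts from nested contour integrals for moments, coming from the $q$-Hahn TASEP or from the Bethe ansatz. These are summed into a Fredholm determinant for a Laplace transform, which is then studied by steepest descent. The extensions to other Beta laws by Korotkikh \cite{Kor22} and by Oviedo, Panizo and Ram\'irez \cite{OPR22} also go through this type of determinant, and they also need $x$ to be large enough.

Our route is to find a random matrix inside the model. Saul, Kardar and Read \cite{SKR92} introduced a lattice model of waves scattered by random $2\times 2$ unitary matrices, and Barraquand and Casini \cite[Appendix A]{BC25} observed that the intensity of such a wave evolves like the quenched law of the walk. The new step is that the matrix which carries the wave across a rectangle has an exactly known spectrum: minus the logarithms of its squared singular values are the eigenvalues of a complex Wishart matrix. We prove this by a change of measure, without evaluating any integral. The limit theorem for the walk then reduces to the classical one for the smallest Wishart eigenvalue.

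The change of measure exploits a known correspondence between products of unitarily invariant matrices and sums of Hermitian ones. It rests on the spherical function formula of Gelfand and Naimark \cite{GN57}, and was developed by Klyachko \cite{Kly00} and by Alekseev, Meinrenken and Woodward \cite{AMW01}. We prove the form that we need in Lemma \ref{lem:log}. No result of \cite{BC17} is used. Our inputs from the literature are the law of the eigenvalues of the corners of an invariant matrix (Proposition \ref{prop:GT}) and the determinantal structure of Wishart eigenvalues (Section \ref{subsec:wishart}).

\section{Definitions and main results}
\label{sec:results}

\subsection{Random walk in space-time i.i.d.\ uniform environment}

\begin{definition}
Let $(B_{x,t})_{x\in\Z,\,t\in\Z_{\geqslant0}}$ be independent and uniform on $(0,1)$. Given these variables, $(X_t)_{t\geqslant 0}$ is the Markov chain with $X_0=0$ which steps up by $1$ at time $t$ with probability $B_{X_t,t}$, and down by $1$ otherwise. We write $\mathsf P$ for its law, $\PP$ for the law of the environment, and $P(t,x)=\mathsf P(X_t\geqslant x)$ for $x\in\R$.
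\end{definition}

It is convenient to label by $(i,j)$ the space-time point reached after $i-1$ up steps and $j-1$ down steps, and to set $U_{i,j}=B_{i-j,\,i+j-2}$. The walk then starts from $(1,1)$. It moves from $(i,j)$ to $(i+1,j)$ with probability $U_{i,j}$, and to $(i,j+1)$ otherwise.

Fix $m,n\geqslant1$ and let $R=\{1,\dots,m\}\times\{1,\dots,n\}$. For $1\leqslant k\leqslant n$, let $p_k$ be the quenched probability that the walk started from $(1,k)$ leaves $R$ through its right side, that is by a step $(m,j)\to(m+1,j)$. We set $Z(m,n)=p_1$. The $m$-th up step precedes the $n$-th down step if and only if at least $m$ of the first $m+n-1$ steps are up. Thus, for $-t<x\leqslant t$,
\begin{equation}
P(t,x)=Z(m,n),\qquad\text{where }\ m=\Big\lceil\frac{t+x}{2}\Big\rceil,\quad n=t+1-m.
\label{eq:PZ}
\end{equation}

\subsection{Definition of the unitary network}

\begin{definition}
\label{def:network}
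Let $(b_{i,j})_{(i,j)\in R}$ be independent and uniform on the open unit disc of $\C$, and let $a_{i,j}=\sqrt{1-|b_{i,j}|^2}$. Given $\xi\in\C^n$, we define an amplitude $\xi_{i,j}$ on each edge $(i,j)\to(i+1,j)$ and an amplitude $\eta_{i,j}$ on each edge $(i,j)\to(i,j+1)$ by
\begin{equation}
\begin{pmatrix}\xi_{i,j}\\ \eta_{i,j}\end{pmatrix}
=\begin{pmatrix}a_{i,j}&b_{i,j}\\ -\overline{b_{i,j}}&a_{i,j}\end{pmatrix}
\begin{pmatrix}\xi_{i-1,j}\\ \eta_{i,j-1}\end{pmatrix},
\qquad \xi_{0,j}=\xi_j,\quad \eta_{i,0}=0 .
\label{eq:gate}
\end{equation}
The \emph{transmission matrix} is the $n\times n$ matrix $T$ such that $T\xi=(\xi_{m,1},\dots,\xi_{m,n})$, see Figure \ref{fig:network}. We write $\PP$ and $\EE$ for probability and expectation in this model too.
\end{definition}

\begin{figure}
\begin{tikzpicture}[scale=0.85,>=stealth]
\foreach \r in {1,2,3}{
  \draw[->] (0.2,\r) -- (5.8,\r);
  \draw (0.2,\r) node[left]{$\xi_{\r}$};
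  \draw (5.8,\r) node[right]{$(T\xi)_{\r}$};}
\foreach \k in {1,...,5}{
  \draw[->,gray] (\k,0.3) -- (\k,3.7);
  \draw (\k,0.3) node[below]{$0$};
  \foreach \r in {1,2,3}{\fill (\k,\r) circle(0.08);}}
\end{tikzpicture}
\caption{The network for $m=5$ and $n=3$. Each dot applies a unitary matrix to its two incoming amplitudes. What leaves through the top is discarded.}
\label{fig:network}
\end{figure}

\subsection{Exact identities}

The network is related to the walk as follows. This is the observation of \cite{BC25}, adapted to a rectangle.

\begin{proposition}
\label{prop:wave}
For any fixed $\xi\in\C^n$, we have $\displaystyle \|T\xi\|^2\eqlaw\sum_{k=1}^n|\xi_k|^2p_k$.
\end{proposition}

Let $Y$ be an $n\times m$ matrix of independent standard complex Gaussian variables, normalized by $\EE|Y_{j,i}|^2=1$. We denote by $\lambda_1\leqslant\dots\leqslant\lambda_n$ the eigenvalues of the Wishart matrix $W=YY^*$. Our main identity is the following.

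\begin{theorem}
\label{thm:identity}
For all $m,n\geqslant1$, the eigenvalues of $TT^*$ have the same joint law as $e^{-\lambda_1},\dots,e^{-\lambda_n}$.
\end{theorem}

When $n=1$, this says that minus the logarithm of a product of $m$ independent uniform variables is $\mathrm{Gamma}(m)$ distributed. Together, the two identities locate the law of $Z(m,n)$ up to a factor of order $n$.

\begin{proposition}
\label{prop:comparison}
For all $m,n\geqslant1$, $r\in\R$ and $s\geqslant0$,
\[
\PP(\lambda_1\geqslant r)\ \leqslant\ \PP\big(-\log Z(m,n)\geqslant r\big)\ \leqslant\ \PP(\lambda_1\geqslant r-s)+ne^{-s}.
\]
\end{proposition}

\subsection{Limit theorem for the random walk}

Let $F_{\rm GUE}(y)=\det(\Id-K_{\rm Ai})_{L^2(y,\infty)}$ be the GUE Tracy--Widom distribution function, where $K_{\rm Ai}(u,u')=\int_0^\infty\Ai(u+s)\Ai(u'+s)\,\dd s$. For $0<x<1$, set
\[
I(x)=1-\sqrt{1-x^2},\qquad \sigma(x)=\left(\frac{2I(x)^2}{\sqrt{1-x^2}}\right)^{1/3}.
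\]

\begin{theorem}
\label{thm:main}
For every $0<x<1$ and $y\in\R$,
\[
\lim_{t\to\infty}\PP\left(\frac{\log P(t,xt)+I(x)t}{t^{1/3}\sigma(x)}\leqslant y\right)=F_{\rm GUE}(y).
\]
\end{theorem}

\begin{remark}
In \cite{BC17}, the velocity is written as $x(\theta)=(1+2\theta)/(\theta^2+(1+\theta)^2)$, which decreases from $1$ to $0$ as $\theta$ runs over $(0,\infty)$. One has $I=1/(\theta^2+(1+\theta)^2)$ and $\sigma^3=1/(\theta+3\theta^2+4\theta^3+2\theta^4)$. Theorem 1.15 of \cite{BC17} is the case $0<\theta<1/2$ of Theorem \ref{thm:main}, that is $x>4/5$. The case $\theta\geqslant1/2$ was conjectured there, and we know of no earlier proof of it.
\end{remark}

\begin{remark}
Like that theorem, our argument concerns the uniform environment only. We do not recover the Fredholm determinant formula of \cite{BC17} for general Beta laws, nor its zero-temperature limit.
\end{remark}

\subsection*{Outline of the paper}
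In Section \ref{sec:walk} we prove Proposition \ref{prop:wave}, and we derive Proposition \ref{prop:comparison} from Theorem \ref{thm:identity}. In Section \ref{sec:wishart} we prove Theorem \ref{thm:identity}. In Section \ref{sec:asymptotics} we deduce Theorem \ref{thm:main} from the classical limit theorem for $\lambda_1$, of which we include a proof for completeness.

\section{From the unitary network to the random walk}
\label{sec:walk}

\begin{proof}[Proof of Proposition \ref{prop:wave}]
Let $b$ be uniform on the unit disc and $a=\sqrt{1-|b|^2}$. The variable $|b|^2$ is uniform on $(0,1)$ and the phase of $b$ is uniform and independent of it. Hence, after multiplication by an independent uniform phase, $(a,b)$ is uniform on the unit sphere of $\C^2$. It follows that $|az+bz'|^2$ has the same law for all unit vectors $(z,z')\in\C^2$. Taking $(z,z')=(0,1)$, this law is uniform on $(0,1)$.

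Let $S_{i,j}=|\xi_{i-1,j}|^2+|\eta_{i,j-1}|^2$. Since the matrix in \eqref{eq:gate} is unitary, we may define $U_{i,j}\in[0,1]$ by
\begin{equation}
|\xi_{i,j}|^2=U_{i,j}S_{i,j},\qquad |\eta_{i,j}|^2=(1-U_{i,j})S_{i,j},
\label{eq:intensity}
\end{equation}
with $U_{i,j}=a_{i,j}^2$ if $S_{i,j}=0$. Reveal the variables $b_{i,j}$ in lexicographic order. The two amplitudes entering $(i,j)$ are known before $b_{i,j}$ is revealed, so that $U_{i,j}$ is uniform conditionally on the past. Thus the $U_{i,j}$ are independent and uniform, and we can use them as the environment of the walk.

Now \eqref{eq:intensity} is the forward equation of this walk, started with mass $|\xi_k|^2$ at $(1,k)$ for each $k$. The mass that leaves $R$ through the right side is therefore $\sum_k|\xi_k|^2p_k=\sum_j|\xi_{m,j}|^2=\|T\xi\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
By Theorem \ref{thm:identity}, the operator norm of $T$ satisfies $\|T\|^2\eqlaw e^{-\lambda_1}$. By Proposition \ref{prop:wave} applied to the first basis vector, $Z(m,n)\eqlaw\|Te_1\|^2\leqslant\|T\|^2$. This gives the first inequality.

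For the second one, note that $p_k\leqslant p_1$ for all $k$. Indeed, given the environment, draw independently at each site the step that a walk would take from there. The paths following these steps merge when they meet, so the path from $(1,1)$ stays weakly below the path from $(1,k)$. If the latter leaves $R$ through the right side, then so does the former. By Proposition \ref{prop:wave}, for every unit vector $\xi$,
\[
\PP\big(Z(m,n)\leqslant e^{-r}\big)\leqslant\PP\big(\|T\xi\|^2\leqslant e^{-r}\big).
\]
We average this over $\xi$ uniform on the unit sphere of $\C^n$ and independent of $T$. Let $e$ be a unit eigenvector of $T^*T$ for its largest eigenvalue, and let $D=|\langle e,\xi\rangle|^2$. Then $\|T\xi\|^2\geqslant D\|T\|^2$. Moreover $D$ is distributed as $|\xi_1|^2$, so that $\PP(D<e^{-s})\leqslant(n-1)e^{-s}$ (this is a $\mathrm{Beta}(1,n-1)$ variable if $n\geqslant2$). Hence
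\[
\PP\big(\|T\xi\|^2\leqslant e^{-r}\big)\leqslant\PP\big(\|T\|^2\leqslant e^{-r+s}\big)+\PP(D<e^{-s})\leqslant\PP(\lambda_1\geqslant r-s)+ne^{-s}.\qedhere
\]
\end{proof}

\section{From the unitary network to Wishart matrices}
\label{sec:wishart}

We call a random Hermitian matrix \emph{invariant} if its law is unchanged by conjugation by any fixed unitary matrix. For an $n\times n$ matrix $M$, we denote by $M^{(j)}$ its top-left $j\times j$ corner. When $M$ is positive definite, we define $\chi(M)>0$ and $\ell(M)\in\R^n$ by
\[
\chi(M)=\prod_{j=1}^{n-1}\frac{1}{\det M^{(j)}},\qquad \ell_1(M)+\dots+\ell_j(M)=\log\det M^{(j)}\quad(1\leqslant j\leqslant n).
\]
If $L$ is lower triangular with positive diagonal, then $\det(LL^*)^{(j)}=(L_{1,1}\cdots L_{j,j})^2$, so that
\begin{equation}
\chi(LL^*)=\prod_{j=1}^{n}L_{j,j}^{-2(n-j)},\qquad \ell_j(LL^*)=\log L_{j,j}^2 .
\label{eq:triangular}
\end{equation}
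In particular, $L\mapsto\chi(LL^*)$ is multiplicative on such matrices.

The matrix $TT^*$ is not invariant. We will see that its law is an invariant law weighted by $\chi$, and that this weight is the Jacobian which makes it possible to take logarithms.

\subsection{A change of measure}

We have $T=L_m\cdots L_1$, where $L_i$ maps $(\xi_{i-1,j})_j$ to $(\xi_{i,j})_j$. The matrix $L_i$ depends only on the $i$-th column of the network. In the next lemma we drop the index $i$.

\begin{lemma}
\label{lem:column}
The matrix $L$ is lower triangular with diagonal $a_1,\dots,a_n$, and
\[
LL^*=\Id-vv^*,\qquad\text{where }\ v=(a_1\cdots a_{j-1}b_j)_{1\leqslant j\leqslant n}.
\]
The map $(b_1,\dots,b_n)\mapsto v$ is a bijection onto the open unit ball of $\C^n$, and $v$ has density $\pi^{-n}\chi(LL^*)$ on this ball.
\end{lemma}

\begin{proof}
By \eqref{eq:gate}, the $j$-th output of the column depends only on the first $j$ inputs, and the coefficient of the $j$-th input is $a_j$. Now let an amplitude $\eta$ enter the column from below instead of $0$, and keep the amplitude leaving through the top. The column becomes a unitary map of $\C^{n+1}$, and by \eqref{eq:gate} the first $n$ coordinates of the image of $(\xi,\eta)$ are $L\xi+\eta v$. The first $n$ rows of a unitary matrix are orthonormal, so $LL^*+vv^*=\Id$.

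By induction, $(a_1\cdots a_j)^2=1-|v_1|^2-\dots-|v_j|^2$, which gives the bijection. Given $v_1,\dots,v_{j-1}$, the variable $v_j$ is uniform on the disc of radius $a_1\cdots a_{j-1}$. The density of $v$ is thus $\prod_{j=1}^n\pi^{-1}(a_1\cdots a_{j-1})^{-2}=\pi^{-n}\chi(LL^*)$.
\end{proof}

Let $\QQ$ be the law of the network under which the vectors $v$ of the $m$ columns are independent and \emph{uniform} on the unit ball. The ball has volume $\pi^n/n!$, so Lemma \ref{lem:column} and the multiplicativity in \eqref{eq:triangular} yield
\begin{equation}
\frac{\dd\PP}{\dd\QQ}=\prod_{i=1}^m\frac{\chi(L_iL_i^*)}{n!}=\frac{\chi(TT^*)}{(n!)^m}.
\label{eq:RN}
\end{equation}

\begin{lemma}
\label{lem:invariant}
Under $\QQ$, the matrix $TT^*$ is invariant.
\end{lemma}

\begin{proof}
Under $\QQ$, each $L_iL_i^*=\Id-vv^*$ is invariant. By induction on $m$, it suffices to show that $LML^*$ is invariant when $A=LL^*$ is invariant and $M$ is invariant and independent of $L$. Write $L=A^{1/2}V$ with $V$ unitary. Conditionally on $L$, the matrix $VMV^*$ has the law of $M$, so that $LML^*\eqlaw A^{1/2}MA^{1/2}$. The right-hand side is invariant, because conjugating $A$ and $M$ by the same unitary matrix preserves their joint law.
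\end{proof}

\subsection{Logarithms of Gelfand--Tsetlin patterns}

Let $\Lambda$ be a real diagonal matrix with entries $\nu^n_1<\dots<\nu^n_n$. The Gelfand--Tsetlin polytope $\GT(\Lambda)$ is the set of arrays $(\nu^j_k)_{1\leqslant k\leqslant j\leqslant n-1}$ such that $\nu^{j+1}_k\leqslant\nu^j_k\leqslant\nu^{j+1}_{k+1}$. We write $\dd V$ for the Haar probability measure on the unitary group $U(n)$. The following fact is classical.

\begin{proposition}[\cite{Bar01}, see also \cite{Ols13}]
\label{prop:GT}
Let $V$ be Haar distributed, and let $\nu^j_1\leqslant\dots\leqslant\nu^j_j$ be the eigenvalues of $(V\Lambda V^*)^{(j)}$. Then $(\nu^j_k)_{1\leqslant k\leqslant j\leqslant n-1}$ is uniformly distributed on $\GT(\Lambda)$.
\end{proposition}

The next lemma is a probabilistic form of the relation between the Gelfand--Naimark and Harish-Chandra integrals; see \cite{GS22} for a similar use of Gelfand--Tsetlin polytopes. For a Hermitian matrix $H$, we write $\diag H\in\R^n$ for its diagonal.

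\begin{lemma}
\label{lem:log}
Let $f:\R^n\to\R$ be bounded and continuous. For every real diagonal matrix $\Lambda$,
\[
\int f\big(\ell(Ve^{\Lambda}V^*)\big)\,\chi(Ve^{\Lambda}V^*)\,\dd V=\hat f(\Lambda)\int\chi(Ve^{\Lambda}V^*)\,\dd V,
\quad\text{where }\ \hat f(\Lambda)=\int f\big(\diag(V\Lambda V^*)\big)\,\dd V .
\]
\end{lemma}

\begin{proof}
Both sides are continuous and symmetric in the entries of $\Lambda$, so we may assume that these are strictly increasing. Let $M=Ve^\Lambda V^*$, and let $\kappa^j_k$ be the eigenvalues of its corners. By Proposition \ref{prop:GT}, the array $\kappa$ is uniform on $\GT(e^\Lambda)$. The map $\kappa^j_k\mapsto\nu^j_k=\log\kappa^j_k$ is a bijection from $\GT(e^\Lambda)$ onto $\GT(\Lambda)$, and its Jacobian is
\[
\prod_{j=1}^{n-1}\prod_{k=1}^j\frac1{\kappa^j_k}=\chi(M).
\]
Hence, under the probability measure proportional to $\chi(M)\,\dd V$, the array $\nu$ is uniform on $\GT(\Lambda)$. By Proposition \ref{prop:GT} again, this is the law of the eigenvalues of the corners of $H=V\Lambda V^*$ under $\dd V$. For each $1\leqslant j\leqslant n$, the sum of the $j$-th row is $\log\det M^{(j)}=\ell_1(M)+\dots+\ell_j(M)$ in the first case, and $\tr H^{(j)}=H_{1,1}+\dots+H_{j,j}$ in the second. So $\ell(M)$ under the weighted measure has the law of $\diag H$ under $\dd V$.
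\end{proof}

\subsection{Proof of Theorem \ref{thm:identity}}

Let $M=TT^*$, let $\Lambda$ be the diagonal matrix of the ordered eigenvalues of $\log M$, and let $H=V\Lambda V^*$, where $V$ is Haar distributed and independent of the network. We have to show that $-H\eqlaw W$ under $\PP$.

By Lemma \ref{lem:invariant}, under $\QQ$ and conditionally on $\Lambda$, the matrix $M$ has the law of $Ve^\Lambda V^*$. Lemma \ref{lem:log} then gives
\[
\EE_\QQ\big[f(\ell(M))\,\chi(M)\big]=\EE_\QQ\big[\hat f(\Lambda)\,\chi(M)\big].
\]
By \eqref{eq:RN}, this reads $\EE[f(\ell(M))]=\EE[\hat f(\Lambda)]=\EE[f(\diag H)]$. Thus $\diag H\eqlaw\ell(M)$ under $\PP$.

The matrix $T$ is lower triangular with $T_{j,j}=\prod_ia_{i,j}$, so by \eqref{eq:triangular},
\[
-\ell_j(M)=\sum_{i=1}^m\big(-\log a_{i,j}^2\big),\qquad\text{whereas}\qquad W_{j,j}=\sum_{i=1}^m|Y_{j,i}|^2 .
\]
Each of the families $(-\log a_{i,j}^2)$ and $(|Y_{j,i}|^2)$ consists of independent exponential variables of mean $1$. Therefore $\diag(-H)\eqlaw\diag W$.

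Finally, $-H$ and $W$ are both invariant, and the law of an invariant matrix $A$ is determined by the law of its diagonal. Indeed, if $S$ is Hermitian with eigenvalues $s_1,\dots,s_n$, then diagonalizing $S$ shows that $\EE[e^{\I\tr(SA)}]=\EE[e^{\I\sum_js_jA_{j,j}}]$. Hence $-H\eqlaw W$. \qed

\section{Asymptotic analysis}
\label{sec:asymptotics}

\subsection{Proof of Theorem \ref{thm:main}}

For $m>n$, set
\[
\mu=(\sqrt m-\sqrt n)^2,\qquad \rho=\Big(\frac{\mu^2}{\sqrt{mn}}\Big)^{1/3}.
\]
The following limit theorem is well known, see \cite{BF03} and \cite[Theorem I.1.1]{FS10}.

\begin{proposition}
\label{prop:edge}
If $n\to\infty$ and $m/n\to\gamma\in(1,\infty)$, then $\PP(\lambda_1\geqslant\mu-\rho y)\to F_{\rm GUE}(y)$ for every $y\in\R$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:PZ}, $P(t,xt)=Z(m,n)$ with $m=\frac{1+x}{2}t+O(1)$ and $n=\frac{1-x}{2}t+O(1)$. Thus $m/n\to(1+x)/(1-x)>1$, and
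\[
\mu=m+n-2\sqrt{mn}=I(x)t+O(1),\qquad \rho\sim\sigma(x)t^{1/3}.
\]
Apply Proposition \ref{prop:comparison} with $r=I(x)t-y\sigma(x)t^{1/3}$ and $s=2\log t$. The probability in the middle is the one in the theorem, and $ne^{-s}\to0$. Both $r$ and $r-s$ are of the form $\mu-\rho(y+o(1))$. By Proposition \ref{prop:edge} and the continuity of $F_{\rm GUE}$, the two bounds converge to $F_{\rm GUE}(y)$.
\end{proof}

\subsection{The smallest eigenvalue of a Wishart matrix}
\label{subsec:wishart}

We recall a proof of Proposition \ref{prop:edge}, so that no asymptotic result has to be taken on trust. The method is standard (see e.g.\ \cite{BBP05} for the largest eigenvalue), and a reader who knows the proposition can skip this section.

The eigenvalues of $W$ have density proportional to $\prod_{j<k}(\lambda_j-\lambda_k)^2\prod_j\lambda_j^{m-n}e^{-\lambda_j}$ on $(0,\infty)^n$. We use the following standard consequence (see \cite{Bor98} or \cite[Chapters 3, 5 and 9]{For10}). Suppose that $\phi_0,\dots,\phi_{n-1}$ and $\lambda^{n-m}e^{\lambda}\psi_0,\dots,\lambda^{n-m}e^{\lambda}\psi_{n-1}$ are polynomials of degree less than $n$, with $\int_0^\infty\psi_k\phi_l=\delta_{k,l}$. Then for $r>0$,
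\[
\PP(\lambda_1\geqslant r)=\det(\Id-K)_{L^2(0,r)},\qquad K(\lambda,\lambda')=\sum_{k=0}^{n-1}\psi_k(\lambda)\phi_k(\lambda').
\]

\begin{proof}[Proof of Proposition \ref{prop:edge}]
\textbf{First step: the kernel.} For $0<c_-<c_+$ and $k<n<m$, take
\[
\psi_k(\lambda)=\frac{\dd^k}{\dd\lambda^k}\frac{\lambda^{m-1}e^{-\lambda}}{(m-1)!}=\frac{1}{2\pi\I}\int_{c_++\I\R}\frac{e^{\lambda z}z^k}{(1+z)^m}\,\dd z,
\qquad
\phi_k(\lambda)=\frac1{2\pi\I}\oint_{|w|=c_-}\frac{(1+w)^m}{e^{\lambda w}w^{k+1}}\,\dd w .
\]
The Laplace transform of $\psi_k$ is $z^k(1+z)^{-m}$ for $\Real z>-1$. This explains the contour integral for $\psi_k$. Using a small circle for $\phi_l$, it also gives $\int_0^\infty\psi_k\phi_l=\frac1{2\pi\I}\oint w^{k-l-1}\dd w=\delta_{k,l}$. We have $\sum_{k<n}z^kw^{-k-1}=((z/w)^n-1)/(z-w)$, and the term $-1/(z-w)$ contributes nothing since $z$ lies outside the circle. Hence
\[
K(\lambda,\lambda')=\frac{1}{(2\pi\I)^2}\int\!\!\oint\frac{g(z)}{g(w)}\,e^{(\lambda-\mu)z-(\lambda'-\mu)w}\,\frac{\dd w\,\dd z}{z-w},\qquad g(z)=\frac{e^{\mu z}z^n}{(1+z)^m}.
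\]

\textbf{Second step: rescaling.} Let $\vartheta=\sqrt n/(\sqrt m-\sqrt n)$, which has a limit in $(0,\infty)$. Then $n=\mu\vartheta^2$, $m=\mu(1+\vartheta)^2$ and $\mu=\rho^3\vartheta(1+\vartheta)$. This gives $g'(z)/g(z)=\mu(z-\vartheta)^2/(z(1+z))$, and therefore
\begin{equation}
g(\vartheta+\zeta/\rho)/g(\vartheta)\longrightarrow e^{\zeta^3/3}\qquad\text{locally uniformly in }\zeta\in\C.
\label{eq:cubic}
\end{equation}
Choose $c_\pm=\vartheta\pm1/\rho$, and write $z=\vartheta+\zeta/\rho$ and $w=\vartheta+\omega/\rho$. Then $\PP(\lambda_1\geqslant\mu-\rho y)=\det(\Id-\tilde K)_{L^2(y,\mu/\rho)}$, where
\begin{equation}
\tilde K(u,u')=\rho e^{\rho\vartheta(u-u')}K(\mu-\rho u,\mu-\rho u')=\frac1{(2\pi\I)^2}\int\!\!\oint\frac{g(z)}{g(w)}\,\frac{e^{-u\zeta+u'\omega}}{\zeta-\omega}\,\dd\omega\,\dd\zeta.
\label{eq:Ktilde}
\end{equation}
We parametrize the contours by $\zeta=1+\I\tau$ and $w=c_-e^{\I\tau'/(\rho c_-)}$, with $|\tau'|\leqslant\pi\rho c_-$. Note that $|\dd\omega|=\dd\tau'$, that $|\zeta-\omega|\geqslant2$, and that $\omega\to-1+\I\tau'$ for fixed $\tau'$.

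\textbf{Third step: domination.} Below $n$ is large, $C$ and $\delta$ are positive constants depending only on $\gamma$ and $y$, and $\asymp$ means that the ratio lies between two such constants. On the line, set $h=\tau^2/(\rho(1+c_+))^2$ and $q=(1+1/c_+)^2$. By Bernoulli's inequality,
\[
\left|\frac{g(z)}{g(c_+)}\right|^2=\frac{(1+qh)^n}{(1+h)^m}\leqslant(1+h)^{-N},\qquad N=m-qn=n\Big[\big(1+\tfrac1\vartheta\big)^2-\big(1+\tfrac1{c_+}\big)^2\Big]\asymp\rho^2 .
\]
By the same inequality, $|g(z)/g(c_+)|\leqslant1/(1+Nh/2)\leqslant1/(1+\delta\tau^2)$.

On the circle, set $d=c_--\Real w$, so that $\rho^2d\asymp\tau'^2$ and $|1+w|^2=(1+c_-)^2-2d$. Then
\[
\left|\frac{g(c_-)}{g(w)}\right|=e^{\mu d}\Big(1-\frac{2d}{(1+c_-)^2}\Big)^{m/2}\leqslant e^{-N'd},\qquad N'=\frac{m}{(1+c_-)^2}-\frac{m}{(1+\vartheta)^2}\asymp\rho^2 .
\]
Since $\Real\omega=-1-\rho d$, for $u,u'\geqslant y$ we have $|e^{-u\zeta+u'\omega}|\leqslant e^{-u-u'+|y|\rho d}$, and $|y|\rho\leqslant N'/2$. Also $g(c_+)/g(c_-)$ is bounded by \eqref{eq:cubic}. Altogether, the integrand in \eqref{eq:Ktilde} is bounded by $Ce^{-u-u'}e^{-\delta\tau'^2}/(1+\delta\tau^2)$.

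It follows that $|\tilde K(u,u')|\leqslant Ce^{-u-u'}$ on $(y,\mu/\rho)^2$. By \eqref{eq:cubic} and dominated convergence,
\[
\tilde K(u,u')\longrightarrow\frac1{(2\pi\I)^2}\int_{1+\I\R}\int_{-1+\I\R}\frac{e^{\zeta^3/3-u\zeta}}{e^{\omega^3/3-u'\omega}}\,\frac{\dd\omega\,\dd\zeta}{\zeta-\omega}=K_{\rm Ai}(u,u'),
\]
where the equality follows from $1/(\zeta-\omega)=\int_0^\infty e^{-s(\zeta-\omega)}\dd s$. Hadamard's inequality bounds the $k\times k$ determinant in the Fredholm series by $C^kk^{k/2}\prod_je^{-2u_j}$. Since $\mu/\rho\to\infty$, dominated convergence shows that the series tends to $F_{\rm GUE}(y)$.
\end{proof}

\end{document}
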